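# A sharp gap theorem for the turnpike property in nonlinear optimal control

Claude

*Autonomous unpublished manuscript*

**Abstract.** Trélat and Zuazua proved an exponential turnpike theorem under the assumption that a certain Hessian $W$ is positive definite. We remove this assumption and determine what can happen without it. For a smooth, strictly dissipative problem in $\mathbb R^n$ satisfying the Kalman and strong Legendre conditions, let $\rho(\tau)$ be the largest distance to the steady state reached by an optimal trajectory at least $\tau$ time units from both ends. Then either $\rho(\tau)\asymp\tau^{d-1}e^{-\nu\tau}$, or $\rho(\tau)\ge c\tau^{-\kappa}$ with $\kappa\le n$. The alternative and the numbers $\nu,d,\kappa$ are read off the Hamiltonian matrix. In particular, any decay faster than $\tau^{-n}$ is automatically exponential. We also prove a polynomial turnpike theorem with the matching rate $\tau^{-\kappa}$, so these exponents are optimal.

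## 1. Introduction

### 1.1 Setting

The data $f:\mathbb R^n\times\mathbb R^m\to\mathbb R^n$ and $f^0:\mathbb R^n\times\mathbb R^m\to\mathbb R$ are at least $C^2$. The sets $X\subset\mathbb R^n$ and $U\subset\mathbb R^m$ are compact. A *trajectory* is a solution of $\dot x=f(x,u)$, with $u$ measurable, taking values in $X\times U$. A *minimizer* is a trajectory that minimizes $\int f^0(x,u)\,dt$ among trajectories with the same duration and endpoints.

Let $H=\langle\lambda,f\rangle-f^0$. Fix $(\bar x,\bar u,\bar\lambda)$, with $(\bar x,\bar u)$ interior to $X\times U$, at which $f=0$, $H_x=0$ and $H_u=0$. With all derivatives taken at this point, put
$$B=f_u,\qquad R=-H_{uu},\qquad A_0=f_x+BR^{-1}H_{ux},$$
$$W=-H_{xx}-H_{xu}R^{-1}H_{ux},\qquad M=\begin{pmatrix}A_0&BR^{-1}B^\top\\ W&-A_0^\top\end{pmatrix}.$$
The matrix $M$ is *hyperbolic* if it has no eigenvalue in $i\mathbb R$. We use the following hypotheses.

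* **(K)** The pair $(A_0,B)$, or equivalently $(f_x,B)$, satisfies the Kalman condition.
* **(L)** $R$ is positive definite.
* **(D)** (Strict dissipativity.) There are a bounded function $S:X\to\mathbb R$ and a continuous strictly increasing function $\alpha$, with $\alpha(0)=0$, such that every trajectory satisfies
$$\int_a^b\big(f^0(x,u)-f^0(\bar x,\bar u)\big)dt\ge S(x(b))-S(x(a))+\int_a^b\alpha\big(|(x-\bar x,u-\bar u)|\big)dt .$$
* **(E)** Every point near $\bar x$ is joined to $\bar x$ by minimizers of arbitrarily long duration.

Hypothesis (E) is needed only for lower bounds. Under (K), it follows from Filippov's theorem if, for instance, $U$ is convex, $f$ is affine in $u$ and $f^0$ is convex in $u$.

Fix any $\Lambda>0$. Let $\mathcal O$ be the set of all minimizers, on all intervals $[0,T]$, whose cost is at most $Tf^0(\bar x,\bar u)+\Lambda$. Define
$$\rho(\tau)=\sup\{|x(t)-\bar x| : (x,u)\in\mathcal O,\ \tau\le t\le T-\tau\}.$$

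This covers terminal conditions $(x(0),x(T))\in\mathcal C$ for an arbitrary set $\mathcal C$, provided some trajectory through $\bar x$ has its endpoints in $\mathcal C$. Indeed, by waiting at $\bar x$ one sees that, for a suitable $\Lambda$, all optimal solutions with large $T$ belong to $\mathcal O$. Unconstrained problems with uniformly bounded optimal solutions are covered by taking $X$ and $U$ to be large balls.

### 1.2 Previous results

The exponential turnpike estimate is
$$|x(t)-\bar x|+|u(t)-\bar u|+|\lambda(t)-\bar\lambda|\le C\big(e^{-\mu t}+e^{-\mu(T-t)}\big).\tag{1}$$
Trélat and Zuazua [1] proved it locally under (K), (L) and $W>0$, with regularity and smallness assumptions on the terminal conditions. A refined local version is in [2]. These hypotheses imply that $M$ is hyperbolic.

The strongest global result I know in this setting is due to Trélat [3, Theorem 1]. It gives (1) under (K), (L), (D), $W>0$ and the reachability condition above, when the optimal solutions are unique, normal and uniformly bounded.

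Sakamoto and Zuazua [4] obtain locally optimal turnpike solutions of control-affine problems from hyperbolicity, which they deduce from stabilizability and detectability. Sufficient conditions are also known in Hilbert spaces [5], for mean-field problems [6] and in discrete time [7].

Necessary and sufficient conditions are known for linear-quadratic problems [8, 9], where imaginary eigenvalues produce modes that do not decay; see also [10]. Algebraic rates are known for problems with cyclic variables [3] and for some linear infinite-dimensional systems [11].

In a nonlinear problem, higher-order terms can force convergence to $\bar x$ although $M$ is not hyperbolic. I know of no general result that determines the possible rates in that case.

### 1.3 Results

**Theorem.** *Assume (K), (L) and (D).*

**(a)** *Suppose $M$ is hyperbolic. Let $\nu$ be the distance from its spectrum to $i\mathbb R$, and let $d$ be the largest size of a Jordan block at that distance. Then $\rho(\tau)=O(e^{-\mu\tau})$ for every $\mu<\nu$. If the data are $C^3$, then $\rho(\tau)=O(\tau^{d-1}e^{-\nu\tau})$. If (E) also holds, then*
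$$\rho(\tau)\asymp\tau^{d-1}e^{-\nu\tau}\qquad(\tau\to\infty).$$

*Now suppose $M$ is not hyperbolic. Its Jordan blocks with eigenvalue in $i\mathbb R$ have even sizes. Let $2\kappa$ be the largest, so that $1\le\kappa\le n$.*

**(b)** *If the data are $C^4$ and (E) holds, there is $c>0$ such that*
$$\rho(\tau)\ge c\,\tau^{-\kappa}\qquad\text{for all large }\tau .$$
*Moreover $\alpha(r)=O(r^4)$ as $r\to0$.*

**(c)** *If the data are $C^4$, all these blocks have size $2\kappa$, and $\alpha(r)\ge cr^4$ near $0$ for some $c>0$, then $\rho(\tau)=O(\tau^{-\kappa})$. Under (E), therefore, $\rho(\tau)\asymp\tau^{-\kappa}$.*

**(d)** *For almost every $x_0$ near $\bar x$, no sequence of minimizers with $x(0)=x_0$ and $T\to\infty$ satisfies the state estimate in (1) with fixed $C,\mu>0$.*

Upper bounds on $\rho$ pass to the control and the costate.

**Proposition 1.** *Under (K), (L), (D) there are $\tau_0$ and $C$ with the following property. Every element of $\mathcal O$ with $T\ge2\tau_0+2$ has, on $[\tau_0,T-\tau_0]$, a unique Pontryagin multiplier up to scaling. It is normal, and almost everywhere on this interval*
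$$|u(t)-\bar u|+|\lambda(t)-\bar\lambda|\le C\max_{|s-t|\le1}|x(s)-\bar x| .$$
*If $x$ stays in the interior of $X$, the multiplier extends to $[0,T]$ and is bounded there by $C$.*

Thus (a) gives (1), on all of $[0,T]$ when the state constraint is inactive. It does so for every optimal solution, without assuming $W>0$, uniqueness, normality, or any regularity of the terminal conditions. Parts (a) and (b) immediately give the following.

**Corollary 2 (gap theorem).** *Assume (K), (L), (D), (E) and $C^4$ data. The following are equivalent:*

1. *$\rho$ decays exponentially;*
2. *$\liminf_{\tau\to\infty}\tau^n\rho(\tau)=0$;*
3. *$M$ is hyperbolic.*

*They all hold if $\limsup_{r\to0}\alpha(r)/r^4=\infty$.*

In the local setting of [1], dissipativity need not be assumed.

**Corollary 3.** *Assume (K), (L) and that $M$ is hyperbolic. Then (D) holds whenever the neighbourhoods $X,U$ are small enough. Hence the upper bounds in (a) apply to all optimal solutions in $X\times U$, for any terminal set $\mathcal C$ containing a point close enough to $(\bar x,\bar x)$.*

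The main new results are (b), (c) and Corollary 2. The upper bound in (a) combines a localization lemma with the classical dichotomy argument of [1, 4, 12], and (d) is a dimension count. Section 7 shows that the exponent $n$, hypothesis (L) and the $C^4$ regularity are all sharp in Corollary 2. We do not determine the exact rate when the imaginary Jordan blocks have different sizes.

## 2. Normal form and localization

Normalize $\bar x=0$, $\bar u=0$ and $f^0(0,0)=0$. A *loop* is a trajectory from $0$ to $0$. We write $\|\cdot\|_q$ for $L^q$ norms in time. Constants $c,C>0$ never depend on the durations of trajectories.

**Lemma 4.** *Let $F$ be an $m\times n$ matrix and $A=f_x+BF$. Any $y,y'$ near $0$ are joined by a trajectory on $[0,1]$ with*
$$\|(x,u)\|_\infty\le C(|y|+|y'|),\qquad\|u-Fx\|_\infty\le C\big(|y'-e^Ay|+|y|^2\big).$$

*Proof.* Start at $y$ and use $u=Fx+B^\top e^{(1-t)A^\top}h$ with $h\in\mathbb R^n$. The endpoint is a $C^2$ function of $(y,h)$, equal to $e^Ay+O(|y|^2)$ when $h=0$. Its $h$-derivative at $(0,0)$ is the controllability Gramian, which is invertible by (K). Apply the inverse function theorem. ∎

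### 2.1 Completing the square

Let $q(x,u)$ be the quadratic Taylor term of $f^0-\langle\bar\lambda,f\rangle$. We use the following classical facts, valid under (K) and (L) (Willems [13]; Lancaster and Rodman [14, Chapters 7–8]).

> Suppose that $\int q(\xi,v)\,dt\ge0$ for every solution of $\dot\xi=f_x\xi+Bv$ that starts and ends at $0$, or that $M$ is hyperbolic. Then the equation $A_0^\top P+PA_0-PBR^{-1}B^\top P+W=0$ has a real symmetric solution for which $A=A_0-BR^{-1}B^\top P$ has its spectrum in the closed left half-plane. At each eigenvalue in $i\mathbb R$, the sizes of the Jordan blocks of $M$ are twice those of $A$.

Hypothesis (D) implies the sign condition. By density it suffices to treat bounded $v$. The control $sv$ produces the state $s\xi+O(s^2)$, which Lemma 4 closes into a loop. This loop has cost $s^2\int q(\xi,v)+o(s^2)$, and its cost is nonnegative.

Fix such a $P$ and set
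$$F=R^{-1}(H_{ux}-B^\top P),\qquad w=u-Fx,\qquad z=(x,w),$$
$$\ell=f^0+\langle Px-\bar\lambda,f\rangle,\qquad J=\int\ell\,dt .$$
Then $A=f_x+BF$, and the Riccati equation gives
$$f=Ax+Bw+O(|z|^2),\qquad \ell=\tfrac12\langle Rw,w\rangle+o(|z|^2).\tag{2}$$
The functional $J$ differs from the cost only by endpoint terms, so it has the same minimizers. After replacing $\alpha(r)$ by $\alpha(cr)$, hypothesis (D) gives
$$J\ge\int\alpha(|z|)\ \text{ on loops},\qquad\int_0^T\alpha(|z|)\le\Lambda':=\Lambda+2\sup|S|\ \text{ on }\mathcal O.\tag{3}$$

Multipliers $(\lambda,\lambda^0)$ for $f^0$ correspond to multipliers $(p,\lambda^0)$ for $\ell$ through $p=\lambda+\lambda^0(\bar\lambda-Px)$. Take $\lambda^0=-1$ and $\zeta=(x,p)$. By (L), the equation $H_u=0$ can be solved for $u$ near the steady state. There the extremal equations become
$$\dot\zeta=\begin{pmatrix}A&BR^{-1}B^\top\\0&-A^\top\end{pmatrix}\zeta+G(\zeta),\qquad w=R^{-1}B^\top p+G_0(\zeta).\tag{4}$$
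The matrix in (4) is similar to $M$. For $C^k$ data, $G$ and $G_0$ are $C^{k-1}$ and vanish at $0$ together with their first derivatives.

Because the Gramian is invertible, the map $\zeta(0)\mapsto(x(0),x(1))$ defined by (4) is a local diffeomorphism at $0$. Hence a small solution of (4) on $[s,s+1]$ is determined by $x(s)$ and $x(s+1)$, and
$$\max_{[s,s+1]}|\zeta|\le C\big(|x(s)|+|x(s+1)|\big).\tag{5}$$

### 2.2 Localization

Call a minimizer *$r$-small* if:

* it stays in the interior of $X\times U$;
* on each subinterval of length at least $1$, its multiplier is unique up to scaling and is normal;
* the corresponding $\zeta$ solves (4), with $|\zeta|+|z|\le r$.

**Lemma 5.** *For every $r>0$ there is $\varepsilon>0$ such that every minimizer of duration at least $2$, whose endpoints have norm at most $\varepsilon$, is $r$-small.*

*Proof.* By Lemma 4, each endpoint can be joined to and from $0$ in unit time with $|J|\le C\varepsilon^2$. Comparison with a trajectory that goes to $0$, waits and leaves shows that the minimizer has $J\le C\varepsilon^2$. Closing it into a loop and using (3) gives $\int\alpha(|z|)\le C\varepsilon^2$. Since $x$ is uniformly Lipschitz, $\sup|x|\to0$ as $\varepsilon\to0$. So the state constraint is inactive and the maximum principle applies.

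Next we show that
$$\ell(0,v)\ge\alpha(|v|)\qquad(v\in U).\tag{6}$$
Start at $0$, apply the constant control $v$ for a short time $s$, and return to $0$ by Lemma 4. Then (3) gives $s\ell(0,v)+O(s^2)\ge s\alpha(|v|)+o(s)$, which proves (6).

Now take $\varepsilon_j\to0$ and arbitrary unit subintervals of corresponding minimizers, translated to $[0,1]$. Take any multipliers $(p_j,p_j^0)$ on them, with $p^0_j\le0$ and $|p_j(0)|+|p_j^0|=1$. Along a subsequence, $x_j\to0$ uniformly, $u_j\to0$ almost everywhere, and $p^0_j\to p^0$. By the adjoint equation and dominated convergence, we may also assume that $p_j\to p$ uniformly, where $\dot p=-f_x(0,0)^\top p$.

In the limit, $v=0$ maximizes $\langle p(t),f(0,v)\rangle+p^0\ell(0,v)$ over $U$. Hence $B^\top p\equiv0$. By (K), $p\equiv0$, and so $p^0=-1$. The maximum condition, tested against $v=0$, now gives
$$\ell(x_j,u_j)\le\ell(x_j,0)+C|p_j|\quad\text{almost everywhere}.$$
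The right side tends to $0$ uniformly. By (6), $u_j\to0$ in $L^\infty$.

So, for small $\varepsilon$, every multiplier on every unit subinterval is normal, with $(x,u,p)$ uniformly small. Then $H_u=0$, so (4) holds. Uniqueness follows from the observation preceding (5). ∎

Given $\varepsilon$, let $\tau_0=1+\Lambda'/\alpha(\varepsilon)$. By (3), each element of $\mathcal O$ with $T\ge2\tau_0+2$ has times $a,b$ such that
$$a\le\tau_0,\qquad b\ge T-\tau_0,\qquad|x(a)|,|x(b)|\le\varepsilon.\tag{7}$$
By Lemma 5 it is $r$-small on $[a,b]$.

*Proof of Proposition 1.* The assertions on $[\tau_0,T-\tau_0]$ follow from (7) and (5). If $x$ stays interior, the maximum principle supplies a multiplier on $[0,T]$. On $[a,b]$ it coincides, up to scaling, with the one already found. Gronwall's lemma bounds it on the two remaining intervals. ∎

### 2.3 Optimal rays

Write $x=x_c+x_-$ for the decomposition into the centre and stable subspaces of $A$. Write $p=p_c+p_+$ for the decomposition into the centre and unstable subspaces of $-A^\top$.

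Assume (E) and $C^3$ data. For small $x_0$, choose minimizers $\gamma_j$ from $x_0$ to $0$ with durations tending to infinity. They belong to $\mathcal O$ by Lemma 4. By Lemma 5, their lifts converge locally uniformly, along a subsequence, to a solution $\zeta$ of (4) on $[0,\infty)$. We call it a *ray* from $x_0$. It satisfies
$$|x(t)|\le\rho(t),\qquad\sup_t|\zeta(t)|\to0\ \text{ as }x_0\to0,\qquad|p_+(t)|\le C|\zeta(t)|^2.\tag{8}$$
The last bound comes from the centre-stable manifold theorem [15]. Solutions that stay small for all $t\ge0$ lie on a $C^2$ manifold tangent at $0$ to the centre-stable subspace, which here is $\{p_+=0\}$.

The optimal value of $J$ from $x_0$ to $0$ is nonincreasing in the duration, because one can wait at $0$. It is bounded below by (D). So $J(\gamma_j)$ converges to the infimum over all durations. Consequently, for each $b$,
$$J(\gamma_j|_{[0,b]})\le J(\sigma)+o(1)\qquad(j\to\infty),\tag{9}$$
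uniformly over trajectories $\sigma$ **of any duration** with the same endpoints as $\gamma_j|_{[0,b]}$.

## 3. Proofs of (a), (d) and Corollary 3

**Upper bounds in (a).** Let $\phi(t)=(1+t)^{d-1}e^{-\nu t}$ and take $[a,b]$ from (7). Integrate the stable part of (4) from $a$ and the unstable part from $b$. This gives
$$|\zeta(t)|\le Cr\big(\phi(t-a)+\phi(b-t)\big)+C\int_a^b\phi(|t-s|)\,|G(\zeta(s))|\,ds.\tag{10}$$
Fix $0<\mu<\nu$ and let $\psi(t)=e^{-\mu(t-a)}+e^{-\mu(b-t)}$. Then $\psi(s)\le e^{\mu|t-s|}\psi(t)$, and $G(\zeta)=o(|\zeta|)$. So for small $r$ the last term of (10) is at most $\frac12\psi(t)\sup(|\zeta|/\psi)$. Hence $|\zeta|\le C\psi$, which is the first claim.

For $C^3$ data, take $\mu=3\nu/4$ and insert $|G(\zeta)|\le C\psi^2$ in (10). For $t,s\ge0$ we have $\phi(|t-s|)\le\phi(t)(1+s)^{d-1}e^{\nu s}$, so
$$\int_0^\infty\phi(|t-s|)e^{-3\nu s/2}ds\le C\phi(t).\tag{11}$$
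Therefore $|\zeta(t)|\le C(\phi(t-a)+\phi(b-t))$, and $\rho\le C\phi$.

**Lower bound in (a).** Here $A$ is Hurwitz and $p=p_+$. By (8), a ray from a small $x_0$ satisfies $\dot x=Ax+O(|x|^2)$. Thus $|x(t)|\le C|x_0|e^{-3\nu t/4}$, and (11) gives
$$|x(t)-e^{tA}x_0|\le C|x_0|^2\phi(t).$$
Since $M$ is similar to $\operatorname{diag}(A,-A^\top)$, we have $\|e^{tA}\|\ge c\phi(t)$. Fix a small $s>0$. For each $t$, choose $x_0$ with $|x_0|=s$ and $|e^{tA}x_0|\ge cs\phi(t)$. Then $\rho(t)\ge(cs-Cs^2)\phi(t)$. ∎

**Proof of (d).** Suppose such a sequence exists for a small $x_0$. Lemma 5 applies on $[0,T/2]$ for large $T$. A limit of the lifts solves (4) on $[0,\infty)$, has $x(0)=x_0$, and tends to $0$ exponentially by (5).

By the stable manifold theorem [16, Chapter IX], the initial values of such solutions lie in a countable union of $C^1$ manifolds. Their dimension is at most the number of eigenvalues of $M$ with negative real part, which is less than $n$. So their projection to $\mathbb R^n$ is a null set. ∎

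**Proof of Corollary 3.** Hyperbolicity provides $P$ with $A$ Hurwitz, and (2) holds. Let $Y$ be the symmetric solution of $A^\top Y+YA=I$. For small $\theta>0$, near $0$,
$$\ell+\theta\langle Yx,f\rangle=\tfrac12\langle Rw,w\rangle+\tfrac\theta2|x|^2+\theta\langle Yx,Bw\rangle+o(|z|^2)\ge c|z|^2 .$$
This is (D) with $S(x)=\langle\bar\lambda,x\rangle-\frac12\langle(P+\theta Y)x,x\rangle$. Lemma 4 supplies a trajectory through $0$ with endpoints in $\mathcal C$. ∎

## 4. Tools for the non-hyperbolic case

In Sections 4–6 the data are $C^4$ and $M$ is not hyperbolic. Thus $\kappa$ is the largest size of a Jordan block of $A$ with eigenvalue in $i\mathbb R$.

### 4.1 Dissipativity controls the cubic terms

Taylor's formula approximates $J$ by its quadratic part with a cubic error. That is too weak for the exponent $\kappa$. Nonnegativity on loops gives a comparison with a quartic error.

**Lemma 6.** *There is $r>0$ such that every loop with $\|z\|_\infty\le r$ satisfies*
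$$c\|w\|_2^2-C\|z\|_4^4\le J\le C\big(\|w\|_2^2+\|z\|_4^4\big).$$

*Proof.* Let the loop start at time $0$, and extend it by zero to $[0,\infty)$. Choose $K$ with $A+BK$ Hurwitz and put $v=w-Kx$. In the variables $(x,v)$,
$$f=(A+BK)x+Bv+f_2(x,v)+O(|(x,v)|^3),\qquad\ell=\ell_2+\ell_3+O(|(x,v)|^4).$$
Subscripts denote homogeneous degrees, and $\ell_2=\frac12\langle R(Kx+v),Kx+v\rangle$. The operator $\mathcal Gg(t)=\int_0^te^{(t-t')(A+BK)}g(t')\,dt'$ is bounded on every $L^q(0,\infty)$.

For $|s|\le2$, let $y_s$ be the state produced from $0$ by the input $sv$. In particular $y_1=x$. If $r$ is small, a continuity argument and absorption of the quadratic term give $\|y_s\|_q\le C\|v\|_q$ for $q=\infty$ and $q=4$. After the support of $v$, the function $y_s$ decays exponentially. Closing it at a late time by Lemma 4 and using (3), we get
$$j(s):=\int_0^\infty\ell(y_s,sv)\,dt\ge0 .$$

Put $\xi_1=\mathcal G(Bv)$ and $\xi_2=\mathcal Gf_2(\xi_1,v)$. Duhamel's formula and Hölder's inequality give, successively,
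$$\|y_s-s\xi_1\|_2\le C\|v\|_4^2,\qquad\|y_s-s\xi_1-s^2\xi_2\|_{4/3}\le C\|v\|_4^3 .$$
Expand $\ell_2$ and $\ell_3$ about $s(\xi_1,v)$, whose $L^4$ norm is $O(\|v\|_4)$. By Hölder's inequality again,
$$j(s)=s^2I_2+s^3I_3+O(\|v\|_4^4),$$
where $I_2=\int\ell_2(\xi_1,v)$ and $I_3=\int\big(\partial_x\ell_2(\xi_1,v)\,\xi_2+\ell_3(\xi_1,v)\big)$.

The inequalities $j(\pm2)\ge0$ yield $|I_3|\le\frac12I_2+C\|v\|_4^4$. Hence
$$\tfrac12I_2-C\|v\|_4^4\le J=j(1)\le\tfrac32I_2+C\|v\|_4^4 .$$
Finally, $I_2\asymp\|K\xi_1+v\|_2^2$, while $\|K\xi_1+v-w\|_2\le C\|v\|_4^2$ and $\|v\|_4\le C\|z\|_4$. ∎

From now on $r$ is fixed, small enough for Lemma 6 and for the local statements of Section 2.

### 4.2 Seminorms adapted to a time scale

Choose a Jordan basis of the complexified centre subspace of $A$ such that complex conjugation permutes the chains and the chains for the eigenvalue $0$ are real. Each chain has the form $\mathbf e_1,\dots,\mathbf e_k$, with $k\le\kappa$ and
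$$A\mathbf e_j=i\omega\mathbf e_j+\mathbf e_{j+1},\qquad\mathbf e_{k+1}=0.$$
Accordingly, write $A=i\Omega+N$ on this subspace, with $\Omega$ diagonal and $N$ nilpotent. For $\tau\ge1$ define
$$D_\tau\mathbf e_j=\tau^{1/2-j}\mathbf e_j,\qquad|y|_\tau=|D_\tau y_c|,\qquad[y]_\tau=|y|_\tau+|y_-| ,$$
where $|D_\tau y_c|$ is the Hermitian norm of the Jordan coordinates. For $\tau'\ge\tau$,
$$|y_c|\le C\tau^{\kappa-1/2}|y|_\tau,\qquad|y|_\tau\le C\tau^{-1/2}|y|,\qquad|y|_{\tau'}\le(\tau/\tau')^{1/2}|y|_\tau.\tag{12}$$

We have $D_\tau e^{tA}=e^{it\Omega}e^{tN/\tau}D_\tau$ on the centre subspace. So if $\dot x=Ax+g$ on an interval $I$ of length at most $\tau$, Duhamel's formula gives, for $s,t\in I$,
$$|e^{(t-s)A}x(s)|_\tau\le C|x(s)|_\tau,\qquad|x(t)-e^{(t-s)A}x(s)|_\tau\le C\|g\|_{L^2(I)}.\tag{13}$$

**Lemma 7.** *There is an integer $\tau_*\ge1$ with the following property. Let $\tau\ge\tau_*$ be an integer, and let $[y]_\tau\le\eta\le\tau^{1/2-2\kappa}$. Then there is a loop on $[-\tau,\tau]$ with $x(0)=y$ and*
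$$\|z\|_\infty\le r,\qquad\|z\|_4^4\le C\eta^2,\qquad J\le C\eta^2 .$$

*Proof.* Let $\Pi$ be the coordinate projection onto the first vectors of the chains. The pair $(N,\Pi)$ is controllable. So there is a solution of $\varphi'=N\varphi+\Pi h$ on $[-1,1]$ with
$$\varphi(0)=D_\tau y_c,\qquad\varphi(\pm1)=0,\qquad\|h\|_2+\|\varphi\|_\infty\le C\eta.$$
Define
$$\xi(t)=\operatorname{Re}\big(e^{it\Omega}D_\tau^{-1}\varphi(t/\tau)\big)+\max(1-|t|,0)\,y_- .$$
Then $\xi(0)=y$ and $\xi(\pm\tau)=0$. The centre part of $\dot\xi-A\xi$ is $\operatorname{Re}\big(\tau^{-1/2}e^{it\Omega}\Pi h(t/\tau)\big)$. Therefore
$$\|\dot\xi-A\xi\|_2\le C\eta,\qquad\|\xi\|_\infty\le C\tau^{\kappa-1/2}\eta\le C\tau^{-\kappa}.$$

For each integer $j\in[-\tau,\tau-1]$, join $\xi(j)$ to $\xi(j+1)$ by Lemma 4. If $\tau_*$ is large, the resulting loop has $\|z\|_\infty\le C\|\xi\|_\infty\le r$. Since $|\xi(j+1)-e^A\xi(j)|\le C\|\dot\xi-A\xi\|_{L^2(j,j+1)}$,
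$$\|w\|_2+\|z\|_4^2\le C\big(\eta+\tau^{1/2}\|\xi\|_\infty^2\big)\le C\big(\eta+\tau^{2\kappa-1/2}\eta^2\big)\le C\eta .$$
Lemma 6 now bounds $J$. ∎

The next lemma uses the cut-and-paste argument familiar from the Peierls barrier in weak KAM theory [17].

**Lemma 8.** *Let $\tau\ge\tau_*$ be an integer. Let $\gamma$ be a trajectory on $[a,b]$ with $\|z\|_\infty\le r$ and*
$$[x(a)]_\tau,\ [x(b)]_\tau\le\eta\le\tau^{1/2-2\kappa}.$$
*Suppose that $J(\gamma)\le J(\sigma)+\eta^2$ for every trajectory $\sigma$ of duration $2\tau$ from $x(a)$ to $x(b)$ that passes through $0$. Then*
$$\int_a^b\alpha(|z|)\le C\eta^2,\qquad\|w\|_{L^2(a,b)}\le C\big(\eta+\|z\|_{L^4(a,b)}^2\big).$$
*The assumption on $J(\gamma)$ holds for every minimizer with $b-a\ge2\tau$.*

*Proof.* Let $\Gamma_a,\Gamma_b$ be the loops of Lemma 7 through $x(a)$ and $x(b)$. Denote their first and second halves by the superscripts $-$ and $+$. By assumption,
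$$J(\gamma)\le J(\Gamma_a^+)+J(\Gamma_b^-)+\eta^2 .$$
So the loop formed by $\Gamma_a^-$, $\gamma$ and $\Gamma_b^+$ has
$$J\le J(\Gamma_a)+J(\Gamma_b)+\eta^2\le C\eta^2.$$
Apply (3) and Lemma 6 to this loop. The two added pieces contribute at most $C\eta^2$ to $\|z\|_4^4$.

For the last assertion, lengthen $\sigma$ to duration $b-a$ by waiting at $0$. ∎

## 5. Proof of (b)

We show that a suitable ray of size $\varepsilon$ follows the linear flow $e^{tA}$ for a time of order $\varepsilon^{-1/\kappa}$.

Consider a ray from a small $x_0\ne0$ in the centre subspace of $A$. For $b\ge1$ define the continuous functions of $b$
$$h=\max_{[0,b]}|\zeta|,\qquad\beta=\|p\|_{L^2(0,b)},\qquad\chi=\sqrt b\,h^2,$$
$$\eta=|x_0|_b+\beta+\chi,\qquad\Phi=b^{2\kappa-1/2}\eta .$$

**Claim.** *For each $\theta\in(0,\frac12]$ there are $L\ge\tau_*$ and $\Phi_0>0$, independent of $x_0$, such that $b\ge L$ and $\Phi(b)\le\Phi_0$ imply*
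$$\beta+\chi\le2\theta|x_0|_b,\qquad\int_0^b\alpha(|z|)\le Cb^{1-4\kappa}.\tag{14}$$

*Proof.* Below, $C$ is independent of $L$, while $C_L$ may depend on $L$. On $[0,b]$, the system (4) gives
$$\dot x=Ax+O(|p|+h^2),\qquad\dot p=-A^\top p+O(h^2),\qquad Rw=B^\top p+O(h^2).\tag{15}$$

*Step 1: the centre part of $x$.* By (13), for $0\le t\le b$,
$$|x(t)-e^{tA}x_0|_b\le C(\beta+\chi),\qquad|x(t)|_b\le C\eta.\tag{16}$$

*Step 2: the other components.* Let $1\le L\le b$ and let $I\subset[0,b]$ have length $L$. On $I$ we have $p_c=\pi+O(C_Lh^2)$, where $\pi$ solves $\dot\pi=-A^\top\pi$ in the centre subspace. Each Jordan coordinate of $\pi$ is a polynomial of degree less than $\kappa$ times a function of modulus one. Equivalence of norms on polynomials and scaling give
$$\max_I|\pi|\le CL^{-1/2}\|\pi\|_{L^2(I)}.$$
Also $|p_+|\le Ch^2$ by (8). Since $x_-(0)=0$, the first equation of (15) gives $\max|x_-|\le C(\max|p|+h^2)$. Therefore
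$$\max_{[0,b]}(|p|+|x_-|)\le CL^{-1/2}\beta+C_L\chi.\tag{17}$$
Taking $L=1$ and using (12) and (16), we obtain $h\le Cb^{\kappa-1/2}\eta$. Hence
$$\chi\le C\Phi\eta.\tag{18}$$

*Step 3: observability.* By (K) and (15), $\|p\|_{L^2(I)}\le C(\|w\|_{L^2(I)}+h^2)$ on every unit interval $I\subset[0,b]$. Squaring and summing over a covering gives
$$\beta\le C\big(\|w\|_{L^2(0,b)}+\chi\big).\tag{19}$$

*Step 4: comparison at a longer time scale.* Let $\tau_*\le L\le b$ and $\tau=\lceil Lb\rceil$. By (12) and (16)–(18),
$$[x_0]_\tau,\ [x(b)]_\tau<\eta':=\big(CL^{-1/2}+C_L\Phi\big)\eta .$$
If $\Phi$ is small enough in terms of $L$, then $\eta'\le\tau^{1/2-2\kappa}$. By (9), Lemma 8 applies to $\gamma_j|_{[0,b]}$, with $\eta'$ in place of $\eta$, for all large $j$. Letting $j\to\infty$ gives
$$\|w\|_{L^2(0,b)}\le C(\eta'+\chi),\qquad\int_0^b\alpha(|z|)\le C\eta'^2\le Cb^{1-4\kappa}.$$
Together with (18) and (19), this yields
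$$\beta+\chi\le(CL^{-1/2}+C_L\Phi)\eta.$$
Choose first $L$ and then $\Phi_0$ so that the factor in parentheses is at most $\theta$. Then $\eta\le2|x_0|_b$, and (14) follows. ∎

Let $\mathbf e_\kappa$ be the eigenvector ending a chain of length $\kappa$, and take $x_0=\varepsilon\operatorname{Re}\mathbf e_\kappa$. For some $c_1>0$,
$$|x_0|_b\le\varepsilon b^{1/2-\kappa},\qquad|e^{tA}x_0|\ge c_1\varepsilon\quad\text{for all }t .$$
Whenever (14) holds, (12) and (16) give
$$|x_c(t)-e^{tA}x_0|\le C_1\theta\varepsilon\qquad(0\le t\le b),\tag{20}$$
with $C_1$ independent of $\theta$. Fix $\theta\le\frac12$ with $C_1\theta\le c_1/2$, and take the corresponding $L$ and $\Phi_0$.

Given a large $\tau$, set $\varepsilon=\frac14\Phi_0\tau^{-\kappa}$. By (8), $\Phi(L)<\Phi_0$ when $\tau$ is large. If $L\le b\le\tau$ and $\Phi(b)\le\Phi_0$, the Claim improves this to
$$\Phi(b)\le2b^{2\kappa-1/2}|x_0|_b\le2\varepsilon b^\kappa\le\Phi_0/2 .$$
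By continuity, $\Phi(\tau)\le\Phi_0$. So (14) and (20) hold with $b=\tau$, and $|x(t)|\ge c\tau^{-\kappa}$ on $[0,\tau]$.

By (8), $\rho(\tau)\ge c\tau^{-\kappa}$. By (14), $\tau\,\alpha(c\tau^{-\kappa})\le C\tau^{1-4\kappa}$. Since this holds for all large $\tau$, we get $\alpha(s)=O(s^4)$ as $s\to0$. ∎

## 6. Proof of (c)

Now all chains have length $\kappa$. For an $r$-small minimizer and an interval $I$, put
$$\mathcal E(I)=\int_I\big(|w|^2+|z|^4\big)dt .$$
Since $\alpha(s)\ge cs^4$ for $s\le r$, the conclusion of Lemma 8 becomes $\mathcal E([a,b])\le C\eta^2$.

*Step 1: a pointwise bound.* Let $I=[t-\tau,t]$, $\tau\ge1$ and $0<\theta\le1$. We show that
$$\mathcal E(I)\le\theta\tau^{1-4\kappa}\quad\Longrightarrow\quad[x(t)]_\tau\le C\theta^{1/4}\tau^{1/2-2\kappa}.\tag{21}$$
By (2), $g=\dot x-Ax$ satisfies $\|g\|_{L^2(I)}\le C\mathcal E(I)^{1/2}$.

Let $y(s)=e^{(s-t)A}x_c(t)$. If $x_c(t)$ has coordinates $\xi_1,\dots,\xi_\kappa$ along a chain, the last coordinate of $y(s)$ along that chain is
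$$e^{i\omega(s-t)}\sum_{j=1}^\kappa\xi_j\frac{(s-t)^{\kappa-j}}{(\kappa-j)!}.$$
Equivalence of norms on polynomials gives $\|y\|_{L^4(I)}\ge c\tau^{\kappa-1/4}|x(t)|_\tau$. On the other hand, (12) and (13) give $|x_c-y|\le C\tau^{\kappa-1/2}\|g\|_{L^2(I)}$ on $I$. Hence
$$|x(t)|_\tau\le C\big(\tau^{1/4-\kappa}\mathcal E(I)^{1/4}+\mathcal E(I)^{1/2}\big).$$
For the stable part, pick $s\in[t-\tau,t-\tau+1]$ with $|x(s)|\le\mathcal E(I)^{1/4}$. Duhamel's formula from $s$ gives
$$|x_-(t)|\le C\big(e^{-c\tau}\mathcal E(I)^{1/4}+\mathcal E(I)^{1/2}\big).$$
These two bounds prove (21).

*Step 2: decay of the energy.* We show that there is an integer $Q$ such that, for integers $\tau\ge\tau_*$ and $b-a\ge(2Q+2)\tau$,
$$\mathcal E([a,b])\le\tau^{1-4\kappa}\quad\Longrightarrow\quad\mathcal E([a+Q\tau,b-Q\tau])\le(2\tau)^{1-4\kappa}.\tag{22}$$
Split each of $[a,a+Q\tau]$ and $[b-Q\tau,b]$ into $Q$ intervals of length $\tau$. In each group, one interval has energy at most $Q^{-1}\tau^{1-4\kappa}$. Let $a'$ and $b'$ be the right endpoints of these two intervals. Then $b'-a'\ge2\tau$, and (21) gives
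$$[x(a')]_\tau,\ [x(b')]_\tau\le\eta:=CQ^{-1/4}\tau^{1/2-2\kappa}.$$
For large $Q$, Lemma 8 gives $\mathcal E([a',b'])\le CQ^{-1/2}\tau^{1-4\kappa}\le(2\tau)^{1-4\kappa}$. This proves (22).

*Step 3: iteration.* Take an element of $\mathcal O$ with $T$ large, and take $a,b$ as in (7), for a small fixed $\varepsilon$. Lemma 8 with $\tau=\tau_*$ and $\eta=C\varepsilon$ gives $\mathcal E([a,b])\le C\varepsilon^2\le\tau_*^{1-4\kappa}$. Put $T_j=2^j\tau_*$. By (22) and induction,
$$\mathcal E([a+QT_j,b-QT_j])\le T_j^{1-4\kappa}\qquad\text{whenever }b-a\ge(2Q+2)T_j .$$

Let $t\in[a,b]$ with $\Delta=\min(t-a,b-t)$ large, and take the largest $j$ with $(Q+1)T_j\le\Delta$. Then $T_j\asymp\Delta$, and $[t-T_j,t]$ lies in the interval above. By (21) with $\theta=1$ and by (12),
$$|x(t)|\le CT_j^{\kappa-1/2}[x(t)]_{T_j}\le C\Delta^{-\kappa}.$$
Since $a\le\tau_0$ and $b\ge T-\tau_0$, this gives $\rho(\tau)=O(\tau^{-\kappa})$. ∎

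## 7. Examples and sharpness

In these examples $X$ and $U$ are closed balls centred at the steady state $0$. Hypotheses (K) and (E) hold.

**The exponent $n$ is optimal.** Take
$$y^{(n)}=u,\qquad x=(y,\dots,y^{(n-1)}),\qquad f^0=u^2+|x|^4.$$
Then (L) holds, and (D) holds with $S=0$ and $\alpha(r)=cr^4$. Here $P=0$ and $A$ is a single nilpotent block of size $n$. By (b) and (c), $\rho(\tau)\asymp\tau^{-n}$.

**A family containing both regimes.** Take $\ddot y=u$, $x=(y,\dot y)$ and
$$f^0=\tfrac12(u^2-2a\dot y^2+y^2)+|x|^4,\qquad a\le1.$$
With $b=\sqrt{2-2a}$,
$$u^2-2a\dot y^2+y^2=(u+b\dot y+y)^2-\tfrac{d}{dt}\big(b\dot y^2+2y\dot y+by^2\big).$$
So (D) holds with $\alpha(r)=cr^4$, and $A$ is the companion matrix of $s^2+bs+1$. Also $W=\operatorname{diag}(1,-2a)$.

* For $a=-1$, $\rho(\tau)\asymp\tau e^{-\tau}$. The polynomial factor in (a) is therefore necessary even when $W>0$.
* For $0<a<1$, $W$ is indefinite and $\rho(\tau)\asymp e^{-b\tau/2}$.
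* For $a=1$, $\rho(\tau)\asymp1/\tau$, although the static problem has a nondegenerate minimum.

**Neither (L) nor $C^4$ regularity can be dropped.** Take $\dot x=u$ in $\mathbb R$ and $f^0=u^k+|x|^l$, with $k\ge2$ even and $l>k$. The proof of Lemma 5, with $P=F=0$, still gives normality and smallness of $(x,u,p)$ away from the ends. There $p=ku^{k-1}$ and $\dot p=l|x|^{l-2}x$, and $(k-1)u^k-|x|^l$ is constant.

If $|x(t)|=s>0$, then $|x|$ increases in one time direction, with $(k-1)|\dot x|^k\ge|x|^l-s^l$. This can last for a time at most $Cs^{1-l/k}$. Conversely, on a limit of longer and longer minimizers from $x_0\ne0$ to $0$, the constant vanishes, so $|\dot x|=c|x|^{l/k}$. Together these facts give
$$\rho(\tau)\asymp\tau^{-k/(l-k)}.$$

For $k=2$ and $3<l<4$, the data are $C^3$ and (L) holds. For $k\ge4$ and $l=k+2$, the data are polynomial and (L) fails. In both cases the decay is faster than $\tau^{-1}=\tau^{-n}$ but is not exponential.
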